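\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Lipschitz regular sets are smooth: a degree proof]{Lipschitz regular complex analytic sets are smooth: a proof by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Birbrair, Fernandes, L\^e and Sampaio, a complex algebraic set is smooth wherever it is subanalytically bi-Lipschitz homeomorphic to a ball. We give a short elementary proof, which computes one Brouwer degree in two ways. It uses neither Prill's theorem on cones nor normal embeddings, and it applies to all complex analytic sets and all bi-Lipschitz maps.
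\end{abstract}

\maketitle

\section{Introduction}

Mumford \cite{M} proved in 1961 that \emph{a normal complex surface which is a topological manifold is smooth}. The statement fails without normality, as the product of a cusp and a line shows. By Brieskorn's examples \cite{B}, it also fails for normal varieties of higher dimension.

Birbrair, Fernandes, L\^e and Sampaio \cite{BFLS} found a metric version with no such exceptions: \emph{a complex algebraic set is smooth at any point having a neighborhood subanalytically bi-Lipschitz homeomorphic to a ball}. Sampaio \cite{S1} extended it to analytic sets and removed the subanalyticity assumption.

Both proofs have three stages. First, the homeomorphism is passed to the tangent cone, by the Bernig--Lytchak derivative \cite{BL} in \cite{BFLS} and by the Arzel\`a--Ascoli theorem in \cite{S1}. Next, a theorem of Prill \cite{P} shows that this cone is linear. Finally, one returns from the cone to the set, by lifting paths away from a discriminant and comparing the inner and outer metrics. The later proofs and generalizations known to us \cite{FS,HNNV,S2,S3} also rely on Prill's theorem or a homological form of it.

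Here we keep the rescaling argument of \cite{S1} and replace the other two stages by the computation of a degree. Let $\phi$ be a bi-Lipschitz parametrization of the set, and let $P$ be a generic linear projection, with $m$ sheets. Counting preimages shows that $P\circ\phi$ has local degree $\pm m$. This degree does not change when $\phi$ is replaced by a limit of its rescalings. The image of the limit is invariant under multiplication by $e^{i\theta}$, and this forces the degree to be $\pm1$. So $m=1$. We never need to know that the tangent cone is linear, or even analytic, and no inner metric, subanalytic geometry or characteristic class appears.

Several ideas come from earlier work. Proposition \ref{circle} is an elementary substitute for Prill's theorem, and the principle that high connectivity of a punctured cone forces degree one is his; see \cite{S4} for a recent treatment by the Gysin sequence. We prove the proposition by the cell-by-cell extension familiar from universal bundles \cite[\S19]{St}. The description of multiplicity as a topological degree is classical; compare Ephraim \cite{E}. Lemma \ref{rotation} reflects Whitney's theorem \cite{W} that tangent cones are complex cones, and we prove it directly.

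\section{Circled sets}

Let $\T=\{\lambda\in\C : |\lambda|=1\}$. A set $Y\subset\C^n$ is \emph{circled} if $\lambda Y=Y$ for all $\lambda\in\T$. A map $\sigma$ between circled sets is \emph{equivariant} if $\sigma(\lambda z)=\lambda\sigma(z)$ for all $z$ and all $\lambda\in\T$. All maps are continuous. We identify $\R^{2d}$ with $\C^d$. The \emph{degree} of a map $f$ from a round sphere of $\R^{2d}$ to $\C^d\setminus\{0\}$ is the Brouwer degree of $f/|f|$. If $f$ is defined on $\R^{2d}\setminus\{0\}$, we use the unit sphere.

\begin{proposition}\label{circle}
Let $d\geq1$ and let $\psi$ be a homeomorphism of $\R^{2d}\setminus\{0\}$ onto a circled set $Y\subset\C^n$. If a complex linear map $P\colon\C^n\to\C^d$ has no zero on $Y$, then $\deg(P\circ\psi)=\pm1$.
\end{proposition}

\begin{proof}
Both $Y$ and $\C^d\setminus\{0\}$ are homotopy equivalent to a $(2d-1)$-sphere. So a map into either of them, given on the boundary of a ball of dimension at most $2d-1$, extends to the ball.

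Let $S_k$ be the unit sphere of $\C^k\times\{0\}\subset\C^d$, with $S_0=\emptyset$. For $0\leq k<d$, the hemisphere
$$D_k=\{z\in S_{k+1} : z_{k+1}\in[0,1]\}$$
is a closed $2k$-ball with boundary $S_k$. Multiplication $\T\times D_k\to S_{k+1}$ is a surjection of compact Hausdorff spaces, hence a quotient map, and it is one-to-one over $S_{k+1}\setminus S_k$. Therefore a map on $D_k$ which is equivariant on $S_k$ extends, by the rule $\sigma(\lambda z)=\lambda\sigma(z)$, to an equivariant map on $S_{k+1}$. The same holds for homotopies.

Extending alternately from $S_k$ to $D_k$ and from $D_k$ to $S_{k+1}$, for $k=0,\dots,d-1$, we obtain an equivariant map $\sigma\colon S_d\to Y$.

The same induction gives an equivariant homotopy in $\C^d\setminus\{0\}$ between the equivariant map $P\circ\sigma$ and the inclusion of $S_d$. Indeed, suppose that the homotopy is defined on $S_k\times[0,1]$. Together with its prescribed values on $D_k\times\{0,1\}$, it is then defined on the boundary of the ball $D_k\times[0,1]$, whose dimension is $2k+1\leq 2d-1$. Extend it to this ball, and then equivariantly to $S_{k+1}\times[0,1]$. Thus
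$$1=\deg(P\circ\sigma)=\deg(P\circ\psi)\cdot\deg(\psi^{-1}\circ\sigma),$$
and both factors are integers.
\end{proof}

\section{Main result}

Distances are those of the ambient space, and analytic sets are reduced. We write $B_r$ for the open ball of radius $r$ centered at the origin.

\begin{definition}{\rm A set $X\subset\C^n$ is \emph{Lipschitz regular at} $x_0\in X$ if some open neighborhood of $x_0$ in $X$ is the image of an open Euclidean ball under a bi-Lipschitz homeomorphism.}
\end{definition}

In \cite{BFLS} the homeomorphism is also required to be subanalytic, so the following statement contains the main theorem of that paper.

\begin{theorem}
Let $X$ be a complex analytic subset of an open set of $\C^n$. Then $X$ is smooth at each point $x_0$ at which it is Lipschitz regular.
\end{theorem}

\begin{proof}
After translating and shrinking, we have $x_0=0$ and a homeomorphism $\phi$ from a ball $B_R\subset\R^N$ onto an open subset $U$ of $X$, with $\phi(0)=0$ and
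\begin{equation}\label{lip}
L^{-1}|u-u'|\leq|\phi(u)-\phi(u')|\leq L|u-u'|
\end{equation}
for some constant $L$. An isolated point is smooth, so we assume $N>0$.

Invariance of dimension, applied at the regular points of $U$, shows that $N=2d$ and that $U$ has pure complex dimension $d$. Its singular set therefore has topological dimension at most $N-2$. Such a set cannot disconnect a connected $N$-manifold \cite[Theorem IV 4, Corollary 1]{HW}. So the regular part of every $\phi(B_r)$ is connected, and the germ $(X,0)$ is irreducible. We may thus apply the following textbook result.

\begin{lemma}[Local parametrization {\cite[Chapter II, Theorem 4.19]{D}}]\label{param}
Let $(X,0)\subset\C^n$ be an irreducible analytic germ of dimension $d$. There are a complex linear map $P\colon\C^n\to\C^d$, a constant $K>0$, an integer $m\geq1$ and arbitrarily small open neighborhoods $V$ of $0$ in $X$ such that:
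\begin{enumerate}
\item[(a)] $|x|\leq K|P(x)|$ for all $x\in V$;
\item[(b)] for some polydisc $\Delta\supset P(V)$ and some nowhere dense analytic set $\Sigma\subset\Delta$, the set $V^*=V\setminus P^{-1}(\Sigma)$ is a connected complex manifold, dense in $V$, and $P\colon V^*\to\Delta\setminus\Sigma$ is a locally biholomorphic covering with $m$ sheets.
\end{enumerate}
\end{lemma}

Choose $V\subset U$ and put $f=P\circ\phi$ on $\Omega=\phi^{-1}(V)$. By (a) and \eqref{lip},
\begin{equation}\label{lower}
|f(u)|\geq c|u|\quad\text{for } u\in\Omega,\qquad\text{where } c=1/(KL).
\end{equation}

The maps $u\mapsto\phi(tu)/t$, for $t>0$, fix $0$ and satisfy \eqref{lip}. By the Arzel\`a--Ascoli theorem there is a sequence $t_j\to0^+$ such that the maps $\phi_j(u)=\phi(t_ju)/t_j$ converge, uniformly on compact sets, to a map $\psi\colon\R^{2d}\to\C^n$. The limit also fixes $0$ and satisfies \eqref{lip}, so it is a homeomorphism onto its image. By \eqref{lower}, $|P(\psi(u))|\geq c|u|$ for all $u$. Hence $P$ has no zero on
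$$Y=\psi(\R^{2d}\setminus\{0\}).$$

\begin{lemma}\label{degree}
The degree of $P\circ\psi$ is $\pm m$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{degree}]
On the connected open set $\phi^{-1}(V^*)$ the map $f$ is a local homeomorphism, so it either preserves orientation everywhere or reverses it everywhere. Suppose that $\overline{B_r}\subset\Omega$, and take $w\in\Delta\setminus\Sigma$ with $|w|<cr$. By \eqref{lower}, all $m$ preimages of $w$ lie in $B_r$, and the segment $[0,w]$ misses $f(\partial B_r)$. So $f|_{\partial B_r}$ has the same degree as $(f-w)|_{\partial B_r}$, namely $\pm m$.

Taking $r=t_j$, we see that $P\circ\phi_j$ has degree $\pm m$ on the unit sphere for large $j$. On that sphere these maps converge uniformly to $P\circ\psi$, which has no zero there. So for large $j$ they are linearly homotopic to $P\circ\psi$ in $\C^d\setminus\{0\}$.
\end{proof}

For the next lemma we recall the open mapping theorem \cite[Chapter 5, \S5]{GR}: \emph{if a holomorphic function $g$ on an analytic set is constant on no neighborhood of a point $a$, then it maps every neighborhood of $a$ onto a neighborhood of $g(a)$.}

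\begin{lemma}\label{rotation}
The set $Y$ is circled.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rotation}]
Let $v=\psi(u)\in Y$ and $\lambda\in\T$. The set
$$A=\{(z,t)\in\C^n\times\C : tz\in X\}$$
is analytic near its point $(v,0)$. It contains the points $(\phi_j(u),t_j)$, which tend to $(v,0)$, so the coordinate $t$ is constant on no neighborhood of $(v,0)$ in $A$. By the open mapping theorem, $A$ contains points $(z_j,\lambda t_j)$, for large $j$, with $z_j\to v$.

The points $\lambda t_jz_j\in X$ tend to $0$, so for large $j$ they can be written as $\phi(t_ju_j)$. In other words, $\lambda z_j=\phi_j(u_j)$. By \eqref{lip}, $|u_j|\leq L|z_j|$, so a subsequence of $(u_j)$ converges to some $u'$. Then $\psi(u')=\lambda v\neq0$, and so $\lambda v\in Y$.
\end{proof}

Proposition \ref{circle} now applies and, together with Lemma \ref{degree}, gives $m=1$. Thus $P\colon V^*\to\Delta\setminus\Sigma$ has a holomorphic inverse $s$. It is bounded by (a), so by Riemann's extension theorem it extends holomorphically to $\Delta$. Since $P\circ s=\mathrm{id}$, the set $s(\Delta)$ is the graph of a holomorphic map. Since $V^*$ is dense in $V$ and $X$ is locally closed, $X$ coincides with this graph near $0$. Hence $X$ is smooth at $0$.
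\end{proof}

\end{document}
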